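\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[Correlated MIMO channels by one integration by parts]
{On the eigenvalues of correlated MIMO channels:
a proof by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The capacity of a MIMO channel $H$ is governed by the eigenvalues of $HH^*$.
Rashidi Far, Oraby, Bryc and Speicher determined their limiting distribution
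when $H$ is a Gaussian matrix with correlated blocks, and when its covariance
is a finite sum of separable terms. We give a short proof of these theorems.
A single Gaussian integration by parts bounds the mean square distance between
the resolvent and the solution of the limiting equation by a fraction of
itself, plus a small error. The proof needs no free probability, no counting
of pairings, no concentration inequality and no separate stability argument.
It also shows that the entries need not be circular.
\end{abstract}

\maketitle

\section{Introduction}

A wireless link with several antennas at each end (a MIMO system) is described
by a random channel matrix $H$, and its capacity is a function of the
eigenvalues of $HH^*$. In realistic models the entries of $H$ are correlated.
Intersymbol interference, for instance, makes the same random blocks appear in
several places, as in
\begin{equation}\label{eq:channel}
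H=\begin{bmatrix}A_1&A_2&0\\0&A_1&A_2\end{bmatrix}.
\end{equation}
Rashidi Far, Oraby, Bryc and Speicher \cite{ROBS} showed that for Gaussian
block matrices the eigenvalue distribution of $HH^*$ converges almost surely,
and that the limit is described by a matrix equation of fixed size. They also
extended the analysis of separable correlations in \cite{CTKV} to finite sums
of separable terms.

Several proofs are available. The one in \cite{ROBS} builds on work of
Shlyakhtenko \cite{Sh}, and combines almost sure asymptotic freeness with
operator-valued cumulants. There is a proof by moments in \cite{ROBS06}, and
an approach by the Lindeberg method in \cite{BC}. The shortest complete route
known to us is the resolvent method, in the form given to it by Haagerup and
Thorbj{\o}rnsen \cite{HT}. It has three stages. Integration by parts gives an
equation in expectation. The Poincar\'e inequality controls the fluctuations,
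so that the mean resolvent is an approximate solution. A stability argument
then places it near the exact solution. Concentration and stability are also
separate stages in recent work on more general correlations, such as
\cite{LP}.

In this paper the three stages are replaced by one identity. Let $X$ be a
selfadjoint Gaussian matrix, $Y$ an independent copy, and $S(D)=E[XDX]$. Let
$R=(z-X)^{-1}$, and let $M$ solve $M=(z-S(M))^{-1}$. For a deterministic
matrix $B$, the error $\delta=\Tr B(R-M)$ satisfies
\begin{equation}\label{eq:key}
E|\delta|^2=E\bigl[\Tr\bigl(RBM\,S(R-M)\bigr)\,\bar\delta\,\bigr]
+E\bigl[\Tr(RBMY)\,\overline{\Tr(RBRY)}\,\bigr].
\end{equation}
Take the supremum over $B$ in the Hilbert--Schmidt unit ball. For large
$\Im z$, the first term on the right is then at most $2/9$ of the left side,
and the second term is small. Vitali's theorem takes care of the other $z$.

The closest ancestor of this argument is Khorunzhy's variance bound for the
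GUE, as presented by Pastur \cite[Section 2.1]{Pa}. Absorbing a term at large
$\Im z$ and then continuing analytically both come from there, although there
the mean is identified in a further step. Expanding $R$ around $M$, and
estimating moments of the error by integration by parts, are standard in work
on local laws; see \cite{EKS}, and \cite{AK} for norms on random matrices
defined by a supremum over test vectors. Our hypothesis on $X$ is a bound on
the parameter $v(X)$ of Bandeira, Boedihardjo and van Handel \cite{BBvH}.
Their interpolation theorems, together with Gaussian concentration, give
estimates of the same order as ours, so it is the proof that we offer as new.
Its point is to measure the error $R-M$ by the same parameter $v$. The
elementary inequality \eqref{eq:HS} then closes the estimate, without any use
of the block structure.

The results on $HH^*$ are stated in Section \ref{sec:statements}. In Section
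\ref{sec:sa} we state the selfadjoint version and deduce from it the main
theorem, Theorem \ref{thm:block}. Section \ref{sec:discussion} contains an
example and some comments. Appendix I collects the notation and the textbook
facts that we use, Appendix II contains the estimate and the remaining proofs,
and Appendix III treats rectangular blocks.

\section{Asymptotic eigenvalue distribution of $HH^*$}\label{sec:statements}

Throughout, a \emph{Gaussian matrix} is one whose entries have centered,
jointly Gaussian real and imaginary parts. Nothing is assumed about the joint
law of matrices of different sizes. A function $\cG$ on the upper half plane
$\CC^+$, with values in a unital Banach algebra, is called \emph{normalized}
if it is analytic and
\[
\lim_{|z|\to\infty,\ \Im z>0}z\cG(z)=1.
\]
Further notation is explained in Section \ref{sec:notation}.

\subsection{$HH^*$ for block matrices}

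The main theorem is \cite[Theorem 1]{ROBS}, with the assumption of circularity
removed.

\begin{theorem}\label{thm:block}
Let $\tau(i,k;j,l)=\tau(j,l;i,k)$ be real numbers, where $1\le i,j\le a$ and
$1\le k,l\le b$. For each $N$ let $H_N$ be a Gaussian matrix consisting of
$a\times b$ blocks $(h^{(i,k)}_{rp})_{r,p=1}^N$, with
\begin{equation}\label{eq:covH}
E\bigl[h^{(i,k)}_{rp}\,\bar h^{(j,l)}_{sq}\bigr]
=\frac{\delta_{rs}\delta_{pq}}{(a+b)N}\,\tau(i,k;j,l).
\end{equation}
Define $\eta_1:M_b(\CC)\to M_a(\CC)$ and $\eta_2:M_a(\CC)\to M_b(\CC)$ by
\begin{align*}
[\eta_1(D)]_{ij}&=\frac1{a+b}\sum_{k,l}\tau(i,k;j,l)D_{kl},\\
[\eta_2(D)]_{kl}&=\frac1{a+b}\sum_{i,j}\tau(i,k;j,l)D_{ji}.
\end{align*}
Then exactly one normalized function $\cG_1:\CC^+\to M_a(\CC)$ satisfies
\begin{equation}\label{eq:block}
z\cG_1(z)=I_a+\eta_1\Bigl(\bigl(I_b-\eta_2(\cG_1(z))\bigr)^{-1}\Bigr)\cG_1(z)
\qquad(z\in\CC^+).
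\end{equation}
Almost surely, the eigenvalue distribution of $H_NH_N^*$ converges weakly to a
probability measure with Cauchy transform $\tr_a\cG_1$.
\end{theorem}

\subsection{$HH^*$ for non-separable correlations}

The next statement is \cite[Theorem 2]{ROBS}, again without circularity. As in
that paper, the limits of the correlation matrices are bounded positive
operators, but no bound is imposed on the norms of the matrices themselves.

\begin{theorem}\label{thm:nonsep}
Fix $t$. For each $n$ let $H_n=n^{-1/2}(h_{pj})_{p,j=1}^n$ be a Gaussian
matrix with
\begin{equation}\label{eq:covPsi}
E[h_{pj}\bar h_{qk}]=\sum_{s=1}^t\Psi^{(s)}_{jk}\hat\Psi^{(s)}_{pq},
\end{equation}
where $\Psi^{(s)},\hat\Psi^{(s)}\in M_n(\CC)$ are positive semidefinite.
Suppose that the families $(\Psi^{(s)})_s$ and $(\hat\Psi^{(s)})_s$ converge
in distribution to families $(\Psi_s)_s$ and $(\hat\Psi_s)_s$ of positive
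elements of a unital $C^*$-algebra with a state $\ff$. Let $\cB_1$ and $\cB_2$
be the unital $C^*$-algebras generated by the $\Psi_s$ and by the
$\hat\Psi_s$, respectively, and put
\[
\eta_1(x)=\sum_s\hat\Psi_s\,\ff(x\Psi_s),\qquad
\eta_2(x)=\sum_s\Psi_s\,\ff(x\hat\Psi_s).
\]
Then exactly one normalized function $\cG_1:\CC^+\to\cB_1$ satisfies
\begin{equation}\label{eq:nonsep}
z\cG_1(z)=1+\eta_2\Bigl(\bigl(1-\eta_1(\cG_1(z))\bigr)^{-1}\Bigr)\cG_1(z)
\qquad(z\in\CC^+).
\end{equation}
Almost surely, the eigenvalue distribution of $H_nH_n^*$ converges weakly to a
probability measure with Cauchy transform $\ff(\cG_1)$.
\end{theorem}

The proof is in Section \ref{sec:proof-nonsep}.

\section{Asymptotic eigenvalue distribution in the selfadjoint case}
\label{sec:sa}

\subsection{Selfadjoint block matrices}

Write $\|B\|_2=(\Tr B^*B)^{1/2}$. For a random matrix $Z$, not necessarily
centered, put
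\[
v(Z)^2=\sup\bigl\{E|\Tr(BZ)|^2:\ B\text{ deterministic},\ \|B\|_2\le1\bigr\}.
\]
Equivalently, $v(Z)^2$ is the operator norm of the matrix
$\bigl(E[Z_{ij}\bar Z_{kl}]\bigr)_{(i,j),(k,l)}$. Note that $v$ satisfies the
triangle inequality and that $v(Z^*)=v(Z)$.

\begin{theorem}\label{thm:sa}
Let $\cD$ be a subalgebra of $M_d(\CC)$ containing $I_d$, and let
$\eta:\cD\to\cD$ be linear. Let $X_N$ be selfadjoint Gaussian $dN\times dN$
matrices with $v(X_N)^2=O(1/N)$ and
\begin{equation}\label{eq:eta}
E[X_N(D\otimes I_N)X_N]=\eta(D)\otimes I_N\qquad(D\in\cD).
\end{equation}
Then exactly one normalized function $\cG:\CC^+\to\cD$ satisfies
\begin{equation}\label{eq:sa}
z\cG(z)=I_d+\eta(\cG(z))\,\cG(z)\qquad(z\in\CC^+).
\end{equation}
Almost surely, $(\mathrm{id}\otimes\tr_N)(z-X_N)^{-1}\to\cG(z)$ for all
$z\in\CC^+$, and the eigenvalue distribution of $X_N$ converges weakly to a
probability measure with Cauchy transform $\tr_d\cG$.
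\end{theorem}

The proof is in Appendix II. The statement contains \cite[Theorem 3]{ROBS},
where the blocks $(a^{(i,j)}_{rp})_{r,p}$ of $X_N$ satisfy
\[
E\bigl[a^{(i,j)}_{rp}a^{(k,l)}_{qs}\bigr]
=\frac{\delta_{rs}\delta_{pq}}{dN}\,\sigma(i,j;k,l).
\]
Indeed, the covariance matrix of the entries is then $N^{-1}C\otimes I_{N^2}$
for a fixed matrix $C$, so $v(X_N)^2=\|C\|/N$. Multiplying out gives
\eqref{eq:eta} with $\cD=M_d(\CC)$ and
$[\eta(D)]_{ij}=\frac1d\sum_{k,l}\sigma(i,k;l,j)D_{kl}$.

\subsection{Proof of Theorem \ref{thm:block}}

We use the usual selfadjoint dilation, as in \cite{ROBS}:
\begin{equation}\label{eq:dilation}
X=\begin{bmatrix}0&H\\H^*&0\end{bmatrix},\quad
(\zeta-X)^{-1}=\begin{bmatrix}\zeta(\zeta^2-HH^*)^{-1}&\ast\\
\ast&\zeta(\zeta^2-H^*H)^{-1}\end{bmatrix}.
\end{equation}
By \eqref{eq:covH} we have $v(X)\le2v(H)=O(N^{-1/2})$, and \eqref{eq:eta}
holds on $\cD=M_a(\CC)\oplus M_b(\CC)$ with
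\[
\eta\bigl(\diag(D_1,D_2)\bigr)=\diag\bigl(\eta_1(D_2),\eta_2(D_1^T)\bigr).
\]
Only products of an entry of $H$ with a conjugated entry occur here, which is
why circularity is not needed.

Let $\cG$ be given by Theorem \ref{thm:sa}. By the symmetry of $\tau$, the map
$\eta$ commutes with transposition. Since \eqref{eq:sa} says that
$\cG=(z-\eta(\cG))^{-1}$, the function $\cG^T$ is also a normalized solution,
and so $\cG^T=\cG$.

For $z\in\CC^+$ let $\zeta$ be its square root in $\CC^+$, and write
$\cG(\zeta)=\zeta\diag(\cG_1(z),\cG_2(z))$. Then $\cG_1$ is normalized, and
\eqref{eq:sa} reads
\[
z\cG_1=I_a+\eta_1(z\cG_2)\,\cG_1,\qquad
\bigl(I_b-\eta_2(\cG_1)\bigr)\,z\cG_2=I_b.
\]
This gives \eqref{eq:block}, including the existence of the inverse.
Uniqueness is fact (U) of Section \ref{sec:facts}. Finally, by
\eqref{eq:dilation} and Theorem \ref{thm:sa}, almost surely
$\tr_{aN}(z-HH^*)^{-1}\to\tr_a\cG_1(z)$ on $\CC^+$, and fact (C) gives weak
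convergence. \qed

\section{Results and Discussion}\label{sec:discussion}

\subsection{Example: intersymbol interference}

Consider a matrix like \eqref{eq:channel}, with $a$ block rows and $b$ block
columns. Let the entries of $A_1,A_2,\dots$ be independent Gaussian variables
with mean zero and mean square modulus $1/((a+b)N)$. Each of them occurs $a$
times in $H$, so $v(H)^2=a/((a+b)N)$. Theorem \ref{thm:block} applies to real
as well as to circular entries, and gives the same limit. In the real case $X$
is not of the form treated in \cite[Theorem 3]{ROBS}.

\subsection{Speed of convergence}

In Theorem \ref{thm:sa} put $n=dN$, and suppose that $n\,v(X_N)^2\le K^2$. The
proof gives
\[
E\bigl|\tr_n(z-X_N)^{-1}-\tr_d\cG(z)\bigr|^2\le\frac{4K^2}{n^2(\Im z)^4}
\qquad(\Im z>3K).
\]
Closer to the real axis we obtain convergence without a rate. The longer
arguments of \cite{HT,BBvH} do give rates there. These are needed for locating
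extreme eigenvalues, but not for the theorems above.

\section{Appendix I: Prerequisites}

\subsection{Notation}\label{sec:notation}

We write $\Tr$ for the trace, $\tr_n=\frac1n\Tr$ for the normalized trace on
$M_n(\CC)$, $D^T$ for the transpose and $\|\cdot\|$ for the operator norm. The
Cauchy transform of a measure $\mu$ is $\int(z-x)^{-1}d\mu(x)$. A family of
matrices converges in distribution if the normalized trace of every word in
them converges to $\ff$ of the same word in the limits. Recall that an
operator $T$ with $\Im T\ge y>0$ is invertible, with $\|T^{-1}\|\le1/y$.

\subsection{Standard facts}\label{sec:facts}

\begin{itemize}
\item[(G)] \emph{Integration by parts.} Let $X$ be a selfadjoint Gaussian
matrix and $Y$ an independent copy. Let $F(A,X)$ be linear in $A$ and, for
each $A$, smooth and bounded with bounded first derivatives in $X$. Then
\[
E\,F(X,X)=E\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(Y,X+\varepsilon Y).
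\]
To see this, write $X=\sum g_iA_i$ with independent standard real Gaussians
$g_i$, and use $E[g_if]=E[\partial_if]$.

\item[(V)] \emph{Vitali's theorem.} A locally bounded sequence of analytic
functions on $\CC^+$ that converges on a set with an accumulation point in
$\CC^+$ converges on all of $\CC^+$ to an analytic function.

\item[(C)] \emph{Continuity theorem} \cite{GH}. Suppose that the Cauchy
transforms of probability measures $\mu_n$ converge pointwise on $\CC^+$ to
$G$, and that $iyG(iy)\to1$ as $y\to\infty$. Then $\mu_n$ converges weakly to
a probability measure with Cauchy transform $G$.

\item[(U)] \emph{Uniqueness.} If $\Phi$ is Lipschitz near $0$, then
$z\cG=1+\Phi(\cG)$ has at most one normalized solution. Indeed, two such
solutions tend to $0$ at infinity, so $|z|\,\|\cG-\cG'\|\le c\,\|\cG-\cG'\|$
for large $|z|$. They therefore agree for large $|z|$, and hence on $\CC^+$.
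This applies to \eqref{eq:block}, \eqref{eq:nonsep} and \eqref{eq:sa}.
\end{itemize}

\subsection{The quadratic equation for large $z$}

\begin{lemma}\label{lem:fix}
Let $S$ be a linear map of a unital Banach algebra into itself, with
$\|S\|\le K^2$, $K>0$. For $|z|>3K$ the iterates
\[
M^{(0)}=0,\qquad M^{(k+1)}=z^{-1}\bigl(1+S(M^{(k)})M^{(k)}\bigr)
\]
converge to an analytic function $M=M_S(z)$, and
\[
zM=1+S(M)M,\qquad\|M\|\le2/|z|,\qquad\|M-M^{(k)}\|\le(2/3)^k/K.
\]
In particular, $zM_S(z)\to1$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
On the ball $\|D\|\le1/K$, the map $D\mapsto z^{-1}(1+S(D)D)$ is bounded by
$2/|z|<1/K$ and has Lipschitz constant at most $2K/|z|<2/3$. Apply the
contraction principle. The limit is analytic, being a uniform limit of
polynomials in $1/z$.
\end{proof}

\section{Appendix II: Proofs of Theorems \ref{thm:sa} and \ref{thm:nonsep}}

\subsection{The mean square estimate}

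\begin{proposition}\label{prop:main}
Let $X$ be a selfadjoint Gaussian $n\times n$ matrix with $n\,v(X)^2\le K^2$,
and let $S$ be the deterministic linear map $D\mapsto E[XDX]$. Then
$\|S\|\le K^2$, and for $y=\Im z>3K$,
\[
v\bigl((z-X)^{-1}-M_S(z)\bigr)\le\frac{2\,v(X)}{y^2}.
\]
\end{proposition}

\begin{proof}
\emph{Two bounds on $S$.} For a unit vector $\xi$, each of the $n$ coordinates
of $X\xi$ has mean square at most $v(X)^2$, so $E\|X\xi\|^2\le K^2$. Hence
$|\langle S(D)\xi,\xi'\rangle|=|E\langle DX\xi,X\xi'\rangle|\le K^2\|D\|$ for
unit vectors $\xi,\xi'$. Thus $\|S\|\le K^2$.

The covariance matrix of the entries of $X$ has size $n^2$ and norm $v(X)^2$.
Its entries are the numbers $\kappa_{ijkl}=E[X_{ij}X_{kl}]$, so
$\sum|\kappa_{ijkl}|^2\le n^2v(X)^4\le K^4$. Now let $Z$ be any random matrix,
possibly depending on $X$. Apply the definition of $v(Z)$ to each entry
$[S(Z)]_{il}=\sum_{j,k}\kappa_{ijkl}Z_{jk}$ and sum over $i,l$. This gives
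\begin{equation}\label{eq:HS}
E\|S(Z)\|_2^2\le K^4\,v(Z)^2.
\end{equation}

\emph{The identity.} Put $R=(z-X)^{-1}$, $M=M_S(z)$ and $\Delta=R-M$. Since
$M=(z-S(M))^{-1}$, we have $\Delta=M(X-S(M))R$. Fix $B$ with $\|B\|_2\le1$ and
let $\delta=\Tr(B\Delta)$. Then
\[
E|\delta|^2=E\bigl[\Tr(BMXR)\,\bar\delta\,\bigr]
-E\bigl[\Tr(BMS(M)R)\,\bar\delta\,\bigr].
\]
The derivative of $R$ in the direction $Y$ is $RYR$. By (G), the first term on
the right therefore equals
\[
E\bigl[\Tr(BMYRYR)\,\bar\delta\,\bigr]
+E\bigl[\Tr(BMYR)\,\overline{\Tr(BRYR)}\,\bigr].
\]
Averaging $YRY$ over $Y$ gives $S(R)$, and $S(R)-S(M)=S(\Delta)$. This proves
\eqref{eq:key}, namely
\[
E|\delta|^2=E\bigl[\Tr\bigl(RBM\,S(\Delta)\bigr)\,\bar\delta\,\bigr]
+E\bigl[\Tr(RBMY)\,\overline{\Tr(RBRY)}\,\bigr].
\]

\emph{Conclusion.} We have $\|RBM\|_2\le2/y^2$ and $\|RBR\|_2\le1/y^2$. By
Cauchy--Schwarz and \eqref{eq:HS}, the first term has modulus at most
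$2K^2y^{-2}v(\Delta)^2$. By Cauchy--Schwarz in $Y$, with $X$ fixed, the second
has modulus at most $2y^{-4}v(X)^2$. Taking the supremum over $B$ gives
\[
v(\Delta)^2\le\tfrac29\,v(\Delta)^2+2y^{-4}v(X)^2.
\]
Since $\Delta$ is bounded, $v(\Delta)$ is finite, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $X_1,X_2,\dots$ satisfy the hypotheses of Proposition \ref{prop:main} with
a common $K$, with maps $S_N$, and with sizes $n=n(N)$ such that
$\sum_Nn^{-2}<\infty$. Let $B_N$ be deterministic with
$\sup_N\|B_N\|<\infty$. Suppose that $\tr_n(B_NM_{S_N}(z))$ converges for
$\Im z>3K$ to an analytic function $f$. Then $f$ extends analytically to
$\CC^+$, and almost surely
\[
\tr_n\bigl(B_N(z-X_N)^{-1}\bigr)\to f(z)\qquad\text{for all }z\in\CC^+.
\]
\end{corollary}

\begin{proof}
Fix $z$ with $\Im z>3K$. Since $\|B_N\|_2^2=O(n)$, the proposition shows that
$\varepsilon_N=\tr_nB_N\bigl((z-X_N)^{-1}-M_{S_N}(z)\bigr)$ has mean square
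$O(n^{-2})$. So $\sum_N|\varepsilon_N|^2$ has finite expectation, and
$\varepsilon_N\to0$ almost surely. Thus, almost surely, the asserted
convergence holds at all rational points with $\Im z>3K$. The functions
$\tr_n(B_N(z-X_N)^{-1})$ are bounded by $\sup_N\|B_N\|/\Im z$. By (V) they
converge on $\CC^+$ to an analytic function, which must be the continuation of
$f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sa}}\label{sec:proof-sa}

Choose $K>0$ with $dN\,v(X_N)^2\le K^2$ for all $N$. By \eqref{eq:eta} we have
$\|\eta\|\le\|S_N\|\le K^2$, and comparing the iterates in Lemma \ref{lem:fix}
gives $M_{S_N}=M_\eta\otimes I_N$. Apply Corollary \ref{cor:limit} to
$B_N=e_{ij}\otimes I_N$, where the $e_{ij}$ are the matrix units of
$M_d(\CC)$. It shows that $M_\eta$ extends from $\{\Im z>3K\}$ to an analytic
function $\cG$ on $\CC^+$, which is the almost sure limit of
$(\mathrm{id}\otimes\tr_N)(z-X_N)^{-1}$.

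By the identity theorem, $\cG$ takes values in $\cD$, satisfies \eqref{eq:sa},
and equals $M_\eta$ on the connected set $\CC^+\cap\{|z|>3K\}$. In particular
it is normalized. Uniqueness is (U), and weak convergence is (C). \qed

\medskip
This completes the proof of Theorem \ref{thm:block} as well.

\subsection{Proof of Theorem \ref{thm:nonsep}}\label{sec:proof-nonsep}

\emph{Reduction to bounded correlation matrices.} Fix $L$ larger than all
$\|\Psi_s\|$ and $\|\hat\Psi_s\|$. The proportion of eigenvalues of
$\Psi^{(s)}$ above $L$ is at most $L^{-k}\tr_n((\Psi^{(s)})^k)$, whose limit
is at most $(\|\Psi_s\|/L)^k$. As $k$ is arbitrary, this proportion tends to
$0$. Let $Q$ be the projection onto the orthogonal complement of all
eigenvectors of $\Psi^{(1)},\dots,\Psi^{(t)}$ with eigenvalue above $L$, and
define $\hat Q$ in the same way. Both have corank $o(n)$.

The matrix $\hat QH_nQ^T$ satisfies \eqref{eq:covPsi} with correlation
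matrices $Q\Psi^{(s)}Q$ and $\hat Q\hat\Psi^{(s)}\hat Q$, of norm at most $L$.
These have the same limit distributions as before. Indeed, compressing a word
changes it by finitely many terms containing a factor $1-Q$ or $1-\hat Q$, and
by H\"older's inequality these terms have normalized trace $o(1)$. The
replacement changes $H_nH_n^*$ by a matrix of rank $o(n)$. This does not
affect the limit, since for selfadjoint $A,A'$ the resolvent identity gives
\begin{equation}\label{eq:rank}
\bigl|\tr_n(z-A)^{-1}-\tr_n(z-A')^{-1}\bigr|\le\frac{2\rank(A-A')}{n\,\Im z}.
\end{equation}
We may thus assume that $\|\Psi^{(s)}\|,\|\hat\Psi^{(s)}\|\le L$. Then
$v(H_n)^2\le tL^2/n$, so the dilation $X_n$ in \eqref{eq:dilation} satisfies
the hypothesis of Proposition \ref{prop:main} with $K^2=8tL^2$.

\emph{The limit for large $\zeta$.} By \eqref{eq:covPsi}, the map $S_n$ of
$X_n$ sends $\diag(D,D')$ to
\[
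\diag\Bigl(\sum_s\hat\Psi^{(s)}\tr_n\bigl(\Psi^{(s)T}D'\bigr),\
\sum_s\Psi^{(s)T}\tr_n\bigl(D\hat\Psi^{(s)}\bigr)\Bigr).
\]
Its limiting counterpart is $S(x,x')=(\eta_1(x'),\eta_2(x))$ on
$\cB_2\oplus\cB_1^{\mathrm{op}}$, which has norm at most $tL^2\le K^2$. (The
product in $\cB_1$ is reversed to match the transposes; this does not affect
inverses.) Write $M_{S_n}(\zeta)=\diag(D_n,D_n')$ and $M_S(\zeta)=(m_2,m_1)$.
For $|\zeta|>3K$ we have $\|S(M_S)\|<|\zeta|$, so Lemma \ref{lem:fix} gives
\begin{equation}\label{eq:pair}
m_1=(\zeta-\eta_2(m_2))^{-1},\qquad m_2=(\zeta-\eta_1(m_1))^{-1}.
\end{equation}

By induction on $k$, the two blocks of the $k$th iterate for $S_n$ are
polynomials in the $\hat\Psi^{(s)}$ and in the $\Psi^{(s)T}$, respectively.
Their coefficients are fixed polynomials in $1/\zeta$ and in the moments of
the two families, and the same formulas give the $k$th iterate for $S$. The
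iterates converge uniformly in $n$, so we may exchange the limits in $k$ and
$n$. Hence
\begin{gather*}
\tr_nD_n'\to g:=\ff(m_1),\qquad
\tr_n(\Psi^{(s)T}D_n')\to f_s:=\ff(m_1\Psi_s),\\
\tr_n(\hat\Psi^{(s)}D_n)\to\hat f_s:=\ff(m_2\hat\Psi_s).
\end{gather*}

\emph{Continuation.} By Corollary \ref{cor:limit}, the functions
$g,f_s,\hat f_s$ extend analytically to $\CC^+$. Each is a limit of traces of
a resolvent against positive matrices, so its imaginary part is nonpositive.
Therefore
\[
\Bigl(\zeta-\sum_s\hat f_s(\zeta)\Psi_s\Bigr)^{-1}\in\cB_1,\qquad
\Bigl(\zeta-\sum_sf_s(\zeta)\hat\Psi_s\Bigr)^{-1}\in\cB_2
\]
exist and are analytic on $\CC^+$. By \eqref{eq:pair} they continue $m_1$ and
$m_2$. By the identity theorem, \eqref{eq:pair} and $g=\ff(m_1)$ hold on all
of $\CC^+$.

Put $\cG_1(z)=m_1(\zeta)/\zeta$, where $\zeta\in\CC^+$ and $\zeta^2=z$. This
function is normalized. The second equation in \eqref{eq:pair} gives
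$\zeta m_2=(1-\eta_1(\cG_1))^{-1}$, and the first gives
$z\cG_1=1+\eta_2(\zeta m_2)\cG_1$. This is \eqref{eq:nonsep}, and uniqueness
is (U). By Corollary \ref{cor:limit} and \eqref{eq:dilation}, almost surely
\[
\tr_n(z-H_n^*H_n)^{-1}\to g(\zeta)/\zeta=\ff(\cG_1(z))\qquad(z\in\CC^+).
\]
Since $H_n$ is square, $H_n^*H_n$ and $H_nH_n^*$ have the same eigenvalues,
and (C) finishes the proof. \qed

\medskip
By construction $m_1$ and $m_2$ have negative imaginary parts. So our solution
is also the one that \cite{ROBS} selects by the positivity criterion of
\cite{HRS}.

\section{Appendix III: Rectangular blocks}

The same argument proves \cite[Theorem 5]{ROBS}. Fix positive numbers
$\alpha_1,\dots,\alpha_d$ with sum $1$, and a covariance function $\sigma$
such that $\sigma(i,j;k,l)=0$ unless $\alpha_i=\alpha_l$ and
$\alpha_j=\alpha_k$. Let $\cD$ be the algebra of all $D\in M_d(\CC)$ with
$D_{ij}=0$ whenever $\alpha_i\ne\alpha_j$. For weights
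$\beta=(\beta_1,\dots,\beta_d)$ define $\eta_\beta:\cD\to\cD$ by
\[
[\eta_\beta(D)]_{ij}=\sum_{k,l}\sigma(i,k;l,j)\,\beta_k\,D_{kl}.
\]

\begin{theorem}
Let $X_n$ be selfadjoint Gaussian $n\times n$ matrices with $d\times d$ blocks
$(a^{(i,j)}_{rp})_{r,p}$ of sizes $N_i\times N_j$, where $N_i/n\to\alpha_i$
and
\[
E\bigl[a^{(i,j)}_{rp}a^{(k,l)}_{qs}\bigr]
=n^{-1}\delta_{rs}\delta_{pq}\,\sigma(i,j;k,l).
\]
Then $z\cG=I_d+\eta_\alpha(\cG)\cG$ has exactly one normalized solution
$\cG:\CC^+\to\cD$. Almost surely, the eigenvalue distribution of $X_n$
converges weakly to a probability measure with Cauchy transform
$\sum_i\alpha_i\cG_{ii}$.
\end{theorem}

\begin{proof}
Delete the last rows and columns of the blocks so that $N_i$ becomes
$N_i'=\min\{N_j:\alpha_j=\alpha_i\}$. The new size is $n'=n-o(n)$, so by
\eqref{eq:rank} the limit is unaffected. The covariance matrix of the entries
is a principal submatrix of $n^{-1}C\otimes I$ with $C$ fixed, and so
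$v(X_n)^2=O(1/n)$.

For $D\in\cD$ let $J(D)$ have blocks $D_{ij}I_{N_i'}$ where
$\alpha_i=\alpha_j$, and zero blocks elsewhere. Then $J$ is a unital
homomorphism, and $S_n(J(D))=J(\eta_\beta(D))$ with $\beta_i=N_i'/n$. Take $K$
large. Comparing iterates in Lemma \ref{lem:fix} gives
$M_{S_n}=J(M_{\eta_\beta})$, and also $M_{\eta_\beta}\to M_{\eta_\alpha}$,
since $\beta\to\alpha$. Thus, for $\alpha_i=\alpha_j$,
\[
\tr_{n'}\bigl(J(e_{ji})M_{S_n}\bigr)\to\alpha_j[M_{\eta_\alpha}]_{ij}.
\]
By Corollary \ref{cor:limit}, $M_{\eta_\alpha}$ continues to an analytic
function $\cG:\CC^+\to\cD$. Summing over $i=j$, we get that almost surely
$\tr_{n'}(z-X_n)^{-1}\to\sum_i\alpha_i\cG_{ii}(z)$ on $\CC^+$. The last
paragraph of the proof in Section \ref{sec:proof-sa} now applies unchanged.
\end{proof}

\end{document}
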